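\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}

\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Out}{Out}
\newcommand{\FN}{F_N}
\newcommand{\M}{\mathcal M}
\newcommand{\eps}{\varepsilon}
\renewcommand{\phi}{\varphi}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{convention}[thm]{Convention}
\numberwithin{equation}{section}

\begin{document}

\title{The indices of a free group automorphism and of its inverse}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A pseudo-Anosov homeomorphism has the same singularities as its inverse. For a fully irreducible automorphism $\phi$ of the free group $\FN$ the analogous invariants, the index lists of $\phi$ and of $\phi^{-1}$, can differ.

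We prove that below the maximal index there is no relation between them at all: for $N\geq 3$, any two lists with sums at most $N-\frac32$ are the index lists of some fully irreducible $\phi$ and of its inverse. We also construct, for each such list, a free subgroup of rank two in $\Out(\FN)$ whose non-trivial elements are all fully irreducible with that list.
\end{abstract}

\maketitle

\section{Introduction}

Gaboriau, Jaeger, Levitt and Lustig \cite{GJLL} attach to each automorphism $\Phi$ of the free group $\FN$ an \emph{index}, which measures its fixed point set on $\partial\FN$. If $\Phi$ has trivial fixed subgroup, then index $j>0$ means that $\Phi$ has $2j+2$ attracting fixed points. Given $\phi\in\Out(\FN)$, pass to a suitable positive power and record the positive indices of its representatives, one for each class under conjugation by inner automorphisms. The result is the \emph{stable index list} $L(\phi)=[j_1,\dots,j_\ell]$, an unordered list of positive elements of $\frac12\mathbb Z$. If $\phi$ is \emph{fully irreducible} (or \emph{iwip}), that is, if no positive power of $\phi$ preserves the conjugacy class of a non-trivial proper free factor, then the sum $\ind(\phi)$ of the list satisfies
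\[
\tfrac12\leq \ind(\phi)\leq N-1 .
\]

Handel and Mosher \cite[\S1.5]{HM-axes} asked which lists occur. For \emph{geometric} iwips, those induced by a surface homeomorphism, the answer is contained in the work of Masur and Smillie \cite{MS}. Every list with sum at most $N-\frac32$ occurs, by Pfaff \cite{Pf1} for $N=3$ and by Coulbois and Lustig \cite{CL2} for all $N\geq3$.

An iwip, however, comes with two lists: $L(\phi)$ describes its attracting tree and $L(\phi^{-1})$ its repelling tree. They agree if $\phi$ is geometric, but not in general, and the problem is to find out how they are related. One restriction is known. By Guirardel \cite{Gu} and by Handel and Mosher \cite{HM-para}, the two indices are both equal to $N-1$ only if $\phi$ is geometric. Coulbois and Hilion \cite{CH} sort iwips according to which of the two indices are maximal. J\"ager and Lustig \cite{JL} exhibit, in each rank $N\geq 3$, an iwip with the lists $[N-\frac32]$ and $[N-1]$. For a random automorphism all entries of both lists are equal to $\frac12$ \cite{KMPT}.

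The realization theorems above say nothing about the inverse, because inverting a train track map destroys the train track property. We know of no earlier result in which both lists are prescribed freely. Our main theorem solves the problem in the whole non-maximal range.

\begin{thm}\label{thm:main}
Let $N\geq3$, and let $L$ and $L'$ be non-empty lists of positive elements of $\frac12\mathbb Z$, each with sum at most $N-\frac32$. Then there is an iwip $\phi\in\Out(\FN)$ with
\[
L(\phi)=L\qquad\text{and}\qquad L(\phi^{-1})=L'.
\]
It can be chosen so that all components of the ideal Whitehead graphs of $\phi$ and of $\phi^{-1}$ are complete graphs.
\end{thm}

Control over inverses also lets us pass from single automorphisms to subgroups.

\begin{thm}\label{thm:group}
Let $N$ and $L$ be as above. Then $\Out(\FN)$ contains a free subgroup of rank two in which every non-trivial element is an iwip with stable index list $L$, and with an ideal Whitehead graph whose components are complete graphs.
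\end{thm}

\begin{rem}
In every rank $N\geq 3$ there is thus a non-abelian free group of \emph{principal} automorphisms in the sense of \cite{AKP}. This and other consequences are given in Section~\ref{sec:discussion}. Pairs of lists in which exactly one sum equals $N-1$ are not treated in this paper.
\end{rem}

Our starting point is the method of Coulbois and Lustig \cite{CL1,CL2}. They fix a gate structure in advance, compose elementary maps that respect it, and include a \emph{legalizing} factor which rules out periodic Nielsen paths. The new step is to carry out two such constructions, on two different graphs, in such a way that the resulting maps are inverse to each other. This splits into four tasks:
\begin{enumerate}
\item Find graphs for $L$ and for $L'$, each with a single illegal turn, and elementary maps on them (Section~\ref{sec:graphs}).
\item Match each elementary map on one side with an elementary map on the other side which undoes it, up to a controlled change in the identification of the two graphs (Section~\ref{sec:pairs}).
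\item Find a matched pair in which both maps are legalizing (Section~\ref{sec:legal}).
\item Lower the index on one side without affecting the other (Section~\ref{sec:push}).
\end{enumerate}
The theorems follow in Section~\ref{sec:proofs}.

Our graphs are a variant of the ``maximal odd case'' of \cite{CL2}, and our elementary maps are modifications of the maps $h_t$ and $h_e$ used there. Sequences of folds at a single illegal turn, and factors that prevent Nielsen paths, also appear in the work of Pfaff \cite{Pf2}. An earlier device for controlling an automorphism together with its inverse is Thurston's notion of a bipositive automorphism \cite{Th}, introduced for the study of stretch factors.

\section{Preliminaries}\label{sec:prelim}

Graphs other than universal covers are finite, connected and without vertices of valence one. An oriented edge $e$ has an initial vertex $o(e)$ and a reverse $\bar e$, and is also called a \emph{direction} at $o(e)$. A \emph{turn} is an unordered pair of directions at one vertex. A path $\cdots e_1e_2\cdots$ \emph{crosses} the turn $\{\bar e_1,e_2\}$.

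A \emph{gate structure} partitions the directions at each vertex into \emph{gates}. A turn is \emph{legal} if its two directions lie in different gates, and the pair of these gates is then called a \emph{gate turn}. A path or ray is legal if it crosses only legal turns. All our gate structures have at least three gates at each vertex.

By a \emph{morphism} we mean a homotopy equivalence $f\colon\Gamma_1\to\Gamma_2$, between graphs with gate structures, such that:
\begin{itemize}
\item $f$ sends vertices to vertices and edges to non-trivial legal paths;
\item the induced map $Df$ on directions sends legal turns to legal turns.
\end{itemize}
Morphisms are surjective, send legal paths to legal paths, and can be composed. The \emph{transition matrix} of $f$ records how often the image of each edge crosses each edge. If $\Gamma_1=\Gamma_2$, the \emph{gate-Whitehead-graph} of $f$ at a vertex has the gates at that vertex as its vertices. Its edges are the gate turns crossed by images of edges under positive powers of $f$.

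\begin{convention}
When we define a map by giving the images of some edges, all other edges are sent to the edge of the same name.
\end{convention}

A \emph{long turn} is a pair of legal paths with the same initial vertex and distinct first edges. Following \cite{CL1}, a morphism is \emph{legalizing} if there is a constant $C$ such that, for each long turn whose branches have length $C$, neither of the two images is an initial subpath of the other, and the two images part at a legal turn. It is convenient to restate this with rays.

\begin{lem}\label{lem:rays}
A morphism is legalizing if and only if, for any two legal rays with the same initial vertex and distinct first edges, the image rays part at a legal turn. A composition of morphisms is legalizing as soon as one of its factors is.
\end{lem}

\begin{proof}
The condition on rays is clearly necessary. If it holds for a pair of rays, then this is witnessed by finite initial subpaths. The space of such pairs is compact and every legal path extends to a legal ray, so there is a uniform constant $C$.

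A homotopy equivalence is injective on the ends of the universal cover. Hence any morphism sends a pair of rays as above to two distinct legal rays, which form another such pair once their common initial subpath is removed. Moreover, rays that part at a legal turn are sent to rays that part at a legal turn. This proves the second claim.
\end{proof}

\section{The graphs and the elementary morphisms}\label{sec:graphs}

Let $L=[j_1,\dots,j_\ell]$ be as in Theorem~\ref{thm:main}. Append entries $j_{\ell+1}=\dots=j_n=\frac12$, possibly none, so that $j_1+\dots+j_n=N-\frac32$. Put $i_k=2j_k+2\geq3$.

Take a circle with vertices $v_1,\dots,v_n$ and edges $c_k$ from $v_k$ to $v_{k+1}$ (indices modulo $n$), and put $v=v_n$. Attach $i_k-2$ half-edges at $v_k$ for $k<n$, and $i_n-3$ half-edges at $v$. There are $2N-4$ of them. Join them in pairs, in any way, to form $N-2$ \emph{chords}, and call the resulting graph $\Delta$. The vertices $v_k$ with $k>\ell$ are called \emph{auxiliary}.

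The graph $\Delta$ has rank $N-1\geq2$ and no separating edge. Since it has no vertex of valence one and is not a circle, any reduced path in $\Delta$ can be extended to a reduced path that crosses every non-degenerate turn.

For each oriented edge $e$ of $\Delta$, let $\Gamma_e$ be the graph obtained by adding to $\Delta$ an edge $a$ from $o(e)$ to $v$. We declare $\{a,e\}$ to be a gate, and every other direction to be a gate by itself. Each gate contains exactly one direction other than $a$, and we use this direction as the \emph{name} of the gate. The names do not depend on $e$. By construction we have:

\begin{prop}\label{prop:graph}
Each graph $\Gamma_e$ has rank $N$ and exactly $i_k$ gates at $v_k$. Its only non-degenerate illegal turn is $\{a,e\}$. \qed
\end{prop}

We use two kinds of elementary maps.

\smallskip
\noindent\emph{Slides.} Let $u$ be a non-trivial path in $\Delta$ which starts with $e_1$ and is such that $ue_2$ is a reduced path. The associated slide is
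\[
P\colon\Gamma_{e_1}\to\Gamma_{e_2},\qquad a\mapsto ua .
\]

\noindent\emph{Detours.} Let $w$ and $z$ be non-trivial reduced loops in $\Delta-e$, based at $v$ and at $o(e)$ respectively. Here $\Delta-e$ is $\Delta$ without the interior of $e$. The associated detour at $e$ is
\[
E\colon\Gamma_e\to\Gamma_e,\qquad e\mapsto a\,w\,\bar a\,z\,e .
\]

A composition of slides and detours is called \emph{tame}.

\begin{lem}\label{lem:tame}
A tame map is a morphism. It fixes every vertex and sends each gate to the gate of the same name. The image of each edge crosses that edge.
\end{lem}

\begin{proof}
It is enough to consider $P$ and $E$. Each of them prefixes to one edge a path which avoids that edge, so it is a homotopy equivalence. The path $ua$ is legal because $ue_2$ is reduced. The path $aw\bar aze$ is legal because $z$ avoids $e$ and $\bar a$ is a gate by itself. Finally, $DP$ sends $a$ to $e_1$, $DE$ sends $e$ to $a$, and all other directions are fixed.
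\end{proof}

Put $K=\pi_1(\Delta,v)$, and let $T$ be the universal cover of $\Delta$, with a base point over $v$. Let $\eps$ be an oriented edge of $T$ over $e$. We write $C(\eps)\subset\partial K$ for the set of ends of the geodesic rays that start with $\eps$. It is non-empty, open and closed, and its complement is $C(\bar\eps)$. If $p$ is the projection of a path from the base point to $o(\eps)$, we put $\alpha_\eps=pa$. Then
\[
\pi_1(\Gamma_e,v)=K*\langle\alpha_\eps\rangle,\qquad \alpha_{h\eps}=h\,\alpha_\eps\quad(h\in K).
\]

\begin{lem}\label{lem:nested}
If $C(\eps_2)\subsetneq C(\eps_1)$, then there is a slide which induces the identity on $K$ and sends $\alpha_{\eps_1}$ to $\alpha_{\eps_2}$.
\end{lem}

\begin{proof}
The hypothesis implies that $\eps_1\neq\eps_2$ are the first and the last edge of a geodesic in $T$. Take for $u$ the projection of this geodesic without its last edge.
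\end{proof}

\section{Pairs of train track morphisms}\label{sec:pairs}

We now perform the construction of Section~\ref{sec:graphs} for $L'$ as well, and mark the resulting objects by a prime.

A \emph{state} consists of oriented edges $e$ of $\Delta$ and $e'$ of $\Delta'$, together with the free homotopy class of a homotopy equivalence $s\colon\Gamma_e\to\Gamma'_{e'}$. An \emph{arrow} from a state $s_1$ to a state $s_2$ is a pair of morphisms
\[
f\colon\Gamma_{e_1}\to\Gamma_{e_2},\quad f'\colon\Gamma'_{e'_2}\to\Gamma'_{e'_1}
\qquad\text{with}\qquad s_1\simeq f'\circ s_2\circ f .
\]
It is \emph{tame} if $f$ and $f'$ are tame. An arrow $(f_1,f_1')$ followed by an arrow $(f_2,f_2')$ gives the arrow $(f_2f_1,f_1'f_2')$. If $(f,f')$ is a \emph{loop}, that is, an arrow from some state $s$ to itself, then
\begin{equation}\label{eq:inverse}
f'\simeq s\circ f^{-1}\circ s^{-1}.
\end{equation}
So our goal is to construct loops.

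If $(f,f')$ is an arrow from $s_1$ to $s_2$, then $(f',f)$ is an arrow from $s_2^{-1}$ to $s_1^{-1}$ for the pair of lists $(L',L)$. Thus each statement below has a \emph{mirror image}, in which the two graphs are interchanged and the arrows are reversed.

Let $\mu\colon K\to K'$ be an isomorphism, and let $\eps,\eps'$ be oriented edges of $T,T'$. We write $[\mu,\eps,\eps']$ for the state which induces $\mu$ on $K$ and sends $\alpha_\eps$ to $\alpha'_{\eps'}$. We say that it lies \emph{over} $\mu$. Note that
\begin{equation}\label{eq:diag}
[\mu,h\eps,\mu(h)\eps']=[\mu,\eps,\eps']\qquad(h\in K).
\end{equation}
This state \emph{has an exit} if $\mu C(\eps)\not\subset C(\eps')$, and it \emph{has an entrance} if $C(\eps')\not\subset\mu C(\eps)$. It is \emph{transverse} if it has both, as is the case when the two sets are disjoint. Passing to mirror images interchanges exits and entrances.

\begin{lem}\label{lem:slide}
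Suppose that $s_1=[\mu,\eps_1,\eps_1']$ has an exit and that $s_2=[\mu,\eps_2,\eps_2']$ has an entrance. Then there is an arrow $(P,P')$ from $s_1$ to $s_2$ which consists of two slides. The path $u$ defining $P$ can be chosen to cross every non-degenerate turn of $\Delta$.
\end{lem}

\begin{proof}
Identify $K'$ with $K$ by $\mu$. The open sets
\[
U=C(\eps_1)\smallsetminus C(\eps_1'),\qquad V=C(\eps_2')\smallsetminus C(\eps_2)
\]
are non-empty. Since $K$ is free of rank at least two, some $h\in K$ has its attracting fixed point in $U$ and its repelling fixed point in $V$. For large $r$, the set $h^r(\partial K\smallsetminus V)$ is a proper subset of $U$. Both $C(\eps_2)$ and the complement of $C(\eps_2')$ lie in $\partial K\smallsetminus V$. Hence
\[
C(h^r\eps_2)\subsetneq C(\eps_1)\qquad\text{and}\qquad C(\eps_1')\subsetneq C(h^r\eps_2').
\]
Lemma~\ref{lem:nested} gives a slide $P$ which sends $\alpha_{\eps_1}$ to $\alpha_{h^r\eps_2}$, and a slide $P'$ which sends $\alpha'_{h^r\eps_2'}$ to $\alpha'_{\eps_1'}$. By \eqref{eq:diag} they form an arrow from $s_1$ to $s_2$.

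For the last claim, first shrink $U$ so that all rays from $o(\eps_1)$ to points of $U$ share an initial segment whose projection crosses every non-degenerate turn. For large $r$ this projection is an initial subpath of $u$.
\end{proof}

Next we change $\mu$. For an oriented edge $e$ of $\Delta$ put $D_e=\pi_1(\Delta-e,v)$, a free group of rank $N-2\geq 1$. An \emph{$e$-loop} is an element $t=p\,e\,p_1$ of $K$, where $p$ and $p_1$ are paths in $\Delta-e$. Then $K=D_e*\langle t\rangle$, and the $e$-loops form the double coset $D_etD_e$.

We say that $\mu$ \emph{pairs} $e$ with $e'$ if it sends $D_e$ onto $D'_{e'}$ and $e$-loops to $e'$-loops. In that case, given an $e$-loop $t$ and $d\in D_e$, let $\tau$ be the automorphism of $K$ which fixes $D_e$ and sends $t$ to $dt$. We call $\mu$ and $\mu\tau$ \emph{neighbours}.

Since $\mu\tau$ also pairs $e$ with $e'$, this relation is symmetric. It is preserved by passing to mirror images. Replacing $e$ by $\bar e$, we see that the automorphisms $t\mapsto td$ give neighbours too.

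\begin{lem}\label{lem:detour}
Let $\mu,e,e',t=pep_1,d,\tau$ be as above. Let $w,g\in D_e$ with $w\neq1$, $g\neq1$ and $gd\neq1$. Let $E$ be the detour at $e$ given by $w$ and by the reduced form $z$ of $\bar pgp$.

Then there is a detour $E'$ at $e'$ such that $(E,E')$ is an arrow from a transverse state over $\mu$ to a transverse state over $\mu\tau$.
\end{lem}

\begin{proof}
Identify $K'$ with $K$ by $\mu$, and put $D=D_e=D'_{e'}$. Write $t=p'e'p_1'$ in $\Delta'$. Let $\eps$ and $\eps'$ be the lifts of $e$ and $e'$ determined by $p$ and $p'$, and put $\alpha=\alpha_\eps$ and $\alpha'=\alpha'_{\eps'}$.

Both $C(\eps)$ and $C(\eps')$ are equal to the set $Z$ of infinite reduced words, in $t$ and a basis of $D$, whose first letter is $t$. The translates of $Z$ by distinct elements of $D$ are disjoint, and $\tau Z=dZ$. Put $x=gd$ and
\[
s_1=[\mu,\eps,x\eps'],\qquad s_2=[\mu\tau,\eps,x\eps'].
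\]
As $x\neq1$ and $x\neq d$, the set $xZ$ is disjoint from $Z$ and from $dZ$. So both states are transverse.

Let $E'$ be the detour at $e'$ given by $w^{-1}$ and by the reduced form of $\bar p'x^{-1}p'$. On fundamental groups, $E$ fixes $D$ and $\alpha$, $E'$ fixes $D$ and $\alpha'$, and
\[
E(t)=\alpha w\alpha^{-1}g\,t,\qquad E'(t)=\alpha'w^{-1}\alpha'^{-1}x^{-1}t .
\]
Both $s_1$ and $s_2$ fix $D$ and send $\alpha$ to $x\alpha'$, while $s_1(t)=t$ and $s_2(t)=dt$. Therefore
\[
E's_2E(t)=E'\bigl(x\alpha'w\alpha'^{-1}x^{-1}gd\,t\bigr)=x\alpha'w\alpha'^{-1}E'(t)=t .
\]
Hence $E's_2E\simeq s_1$.
\end{proof}

\begin{rem}
The offset $x\neq1$ is essential. Let $N=3$, and let $\Delta=\Delta'$ be the rose with petals $b,c$. On $\Gamma_b$, the inverse of the detour $b\mapsto ac\bar acb$ is $b\mapsto\bar ca\bar c\bar ab$, which crosses the illegal turn $\{a,b\}$. Conjugation by the state $a\mapsto ca$ turns this inverse into the detour $b\mapsto a\bar c\bar a\bar cb$. The same state turns the inverse of the slide $a\mapsto bc\bar b\bar ca$ into the slide $a\mapsto b\bar c\bar bca$.
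\end{rem}

A maximal tree $Y$ of $\Delta$ determines, up to order and inversion, a basis $x_1,\dots,x_{N-1}$ of $K$. Its elements correspond to the edges $b_1,\dots,b_{N-1}$ outside $Y$. We call $\mu$ \emph{adapted} to $Y$ if it sends this basis to the basis determined by some maximal tree of $\Delta'$. In that case $\mu$ pairs each $b_j$ with an edge of $\Delta'$.

Fix one adapted isomorphism $\mu_0$. Let $\M$ be the set of isomorphisms that can be reached from $\mu_0$ by a chain of neighbours.

\begin{lem}\label{lem:trees}
\begin{enumerate}
\item[(a)] Let $\mu\in\M$ be adapted to $Y$. Let $\sigma$ be an automorphism of $K$ of the form $x_1\mapsto x_1$, $x_j\mapsto x_1^{r_j}x_jx_1^{m_j}$ for $j\geq2$. Then $\mu\sigma\in\M$.
\item[(b)] For every maximal tree of $\Delta$, some element of $\M$ is adapted to it. In particular, every edge of $\Delta$ is paired with an edge of $\Delta'$ by some element of $\M$.
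\end{enumerate}
\end{lem}

\begin{proof}
(a) Write $\sigma$ as a product of automorphisms, each of which multiplies a single $x_j$, $j\geq 2$, on one side by a power of $x_1$. For every $i\geq2$, each factor preserves the group $D_{b_i}=\langle x_k\mid k\neq i\rangle$ and the set of $b_i$-loops. So the composition of $\mu$ with any partial product still pairs $b_2,\dots,b_{N-1}$ with edges of $\Delta'$, and consecutive compositions are neighbours.

(b) Any two maximal trees are connected by a sequence of exchanges of one edge. So suppose that $\mu\in\M$ is adapted to $Y$, and let $Y_1$ be a maximal tree contained in $Y\cup b_1$. We have $\pi_1(Y\cup b_1,v)=\langle x_1\rangle$. Hence the basis determined by $Y_1$ consists of $x_1$ and of elements $x_1^{r_j}x_jx_1^{m_j}$, $j\geq2$. It is thus the image of the basis of $Y$ under some $\sigma$ as in (a). Then $\mu\sigma^{-1}$ is adapted to $Y_1$, and it lies in $\M$ by (a).

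The last claim holds because no edge of $\Delta$ separates.
\end{proof}

Transverse states exist over every $\mu$, since one can choose $\eps$ and $\eps'$ with $\mu C(\eps)\cap C(\eps')=\emptyset$. Applying Lemmas~\ref{lem:slide} and~\ref{lem:detour} alternately along a chain of neighbours, we obtain:

\begin{prop}\label{prop:connected}
Let $s_1$ and $s_2$ be states over elements of $\M$. If $s_1$ has an exit and $s_2$ has an entrance, then there is a tame arrow from $s_1$ to $s_2$. \qed
\end{prop}

\section{Building the legalizing maps}\label{sec:legal}

\begin{lem}\label{lem:legalizing}
Let $E_1$ and $E_2$ be detours at $e_1$ and $e_2$, with $E_i(e_i)=aw_i\bar az_ie_i$. Let $P\colon\Gamma_{e_1}\to\Gamma_{e_2}$ be a slide. If $w_2$ crosses $e_1$ or $\bar e_1$, then $E_2PE_1$ is legalizing.
\end{lem}

\begin{proof}
We first show that $aw_2\bar a$ is not a subpath of $PE_1(R)$ for any legal ray $R$. The slide only inserts paths of $\Delta$ immediately before each $a$ and immediately after each $\bar a$. So if $aw_2\bar a$ occurs in $PE_1(R)$, then it already occurs in $E_1(R)$.

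Every occurrence of $e_1$ in $E_1(R)$ is the end of a subpath $\bar az_1e_1$. Thus the nearest edge outside $\Delta$ which precedes it is $\bar a$. Likewise, the nearest edge outside $\Delta$ which follows an occurrence of $\bar e_1$ is $a$. An occurrence of $e_1$ or $\bar e_1$ inside $aw_2\bar a$ would violate these rules. This proves our assertion.

Now take two legal rays with the same initial vertex and distinct first edges. Apply $PE_1$ and remove the common initial subpath. If the two remaining rays start with a legal turn, then so do their $E_2$-images. Otherwise they have the form $aS$ and $e_2S'$, and their images are
\[
a\,E_2(S)\qquad\text{and}\qquad a\,w_2\bar a\,z_2e_2\,E_2(S').
\]
The path $w_2\bar a$ contains none of the oriented edges $a,e_2,\bar e_2$. The map $E_2$ fixes all oriented edges except $e_2$ and $\bar e_2$, whose images start with $a$ and $\bar e_2$. So if $E_2(S)$ started with $w_2\bar a$, then so would $S$. This is excluded by the first part of the proof.

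Hence the two images part at a turn which contains an oriented edge of $w_2\bar a$. This turn is not $\{a,e_2\}$, so it is legal. We conclude by Lemma~\ref{lem:rays}.
\end{proof}

We call a tame morphism \emph{rich} if it is legalizing, its transition matrix is positive, and every gate turn is crossed by the image of some edge. By Lemmas~\ref{lem:rays} and~\ref{lem:tame}, a rich morphism stays rich when it is composed on either side with a tame one.

\begin{prop}\label{prop:rich}
At every transverse state $s$ over an element of $\M$ there is a loop $(h,h')$ in which both $h$ and $h'$ are rich.
\end{prop}

\begin{proof}
Consider the following tame arrows. Each of them joins two transverse states over elements of $\M$.
\begin{enumerate}
\item An arrow whose first morphism is legalizing. To obtain it, let $\mu_0$ be adapted to $Y$. Apply Lemma~\ref{lem:detour} with $d=1$, first at $b_1$, and then at $b_2$ with $w=x_1$. Join these two arrows by Lemma~\ref{lem:slide}, and use Lemma~\ref{lem:legalizing}.
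\item For each edge of $\Delta$, an arrow whose first morphism is a detour at that edge. It exists by Lemmas~\ref{lem:trees}(b) and~\ref{lem:detour}.
\item For each direction $\delta$ of $\Delta$ at $v$, an arrow whose first morphism is a detour with $w$ starting with $\delta$. Here we take for $w$ an embedded loop that starts with $\delta$, and for $e$ an edge outside this loop.
\item An arrow whose first morphism is a slide along a path $u$ that crosses all non-degenerate turns of $\Delta$, given by Lemma~\ref{lem:slide}.
\end{enumerate}
By Proposition~\ref{prop:connected} there is a tame loop $(h_0,h_0')$ at $s$ which has all these arrows, and all their mirror images, among its factors.

The morphism $h_0$ is legalizing by (1). By Lemma~\ref{lem:tame}, if the image of an edge under some factor of $h_0$ crosses a certain edge or gate turn, then so does its image under $h_0$. Hence (3) and (4) show that every gate turn is crossed; (3) provides the gate turns that involve $\bar a$. By (2), the image of every edge crosses $a$. By (4), the image of $a$ crosses every edge. So $h_0^2$ is rich.

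The mirror argument shows that $(h_0')^2$ is rich.
\end{proof}

\section{Removing the auxiliary vertices}\label{sec:push}

Tame maps fix all vertices, so they can only produce lists with sum $N-\frac32$. We now make the auxiliary vertices non-periodic.

\begin{lem}\label{lem:push}
For each $k$ with $\ell<k\leq n$ there is an arrow $(Q,E')$ with the following properties.
\begin{enumerate}
\item[(a)] It leads from a transverse state to a state with an exit, and both states lie over elements of $\M$.
\item[(b)] $E'$ is a detour.
\item[(c)] $Q$ sends $v_k$ to $v_{k-1}$. It fixes all other vertices and the gates at these vertices.
\end{enumerate}
\end{lem}

\begin{proof}
Put $e=c_{k-1}$. In $\Gamma_e$ there are exactly three directions at $v_k$, namely $\bar e$, $c_k$ and a third one, which we call $b$. It is a chord if $k<n$, and it is $\bar a$ if $k=n$. None of these three edges is a loop.

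Let $Y$ be the maximal tree obtained by removing $e$ from the circle. Let $y$ be the reduced path in $Y$ from $v_{k-1}$ to $v_k$. It starts with $\bar c_{k-2}$ and ends with $\bar c_k$. Since $v_{k-1}\neq v$, some chord $\delta$ starts at $v_{k-1}$. Define a reduced loop $z$ at $v_{k-1}$ in $\Delta-e$ by letting $\bar z$ run along $\delta$ and return through $Y$. Choose any non-trivial reduced loop $w$ at $v$ in $\Delta-e$. Put $\gamma=aw\bar az$, and let $E$ be the detour $e\mapsto\gamma e$.

\smallskip
\emph{The morphism $Q$.} We define $Q\colon\Gamma_e\to\Gamma_e$ by $v_k\mapsto v_{k-1}$ and
\[
c_k\mapsto e\,c_k,\qquad b\mapsto y\,b,\qquad e\mapsto Q(\gamma).
\]
The last formula makes sense because $\gamma$ avoids $e$.

At vertices other than $v_k$, the map $DQ$ sends $e$ to $a$ and fixes all other directions. At $v_k$, it sends $c_k$, $b$ and $\bar e$ to $e$, $\bar c_{k-2}$ and $\delta$ respectively. These lie in three different gates at $v_{k-1}$. So $DQ$ preserves legal turns. The paths $ec_k$, $yb$ and $\gamma$ are legal, and therefore so is $Q(\gamma)$.

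Let $\kappa\colon\Gamma_e\to\Gamma_e$ be the homotopy equivalence $b\mapsto\bar eyb$. The map $\kappa E$ sends $c_k$ to $c_k$, $b$ to $\bar eyb$, and $e$ to $\kappa(\gamma)e$. Dragging the image of $v_k$ along $\bar e$ gives a homotopy from $\kappa E$ to $Q$. Thus $Q$ is a morphism, and it satisfies (c).

\smallskip
\emph{The arrow.} By Lemma~\ref{lem:trees}(b), some $\mu\in\M$ is adapted to $Y$. Let $t=x_1=pep_1$ be the basis element that corresponds to $e$, with $p$ and $p_1$ in $Y$. Apply Lemma~\ref{lem:detour} with $d=1$ and $g=pz\bar p$. We keep the notation of its proof, including the identification of $K'$ with $K$.

We obtain a loop $(E,E')$ at the transverse state $s=[\mu,\eps,g\eps']$. As $Q\simeq\kappa E$, the pair $(Q,E')$ is an arrow from $s$ to $s\kappa^{-1}$. It remains to identify this last state. The loop $\bar ey$ runs once backwards around the circle, so it represents $t^{-1}$ when joined to $v$ through $Y$.

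If $k<n$, then $\kappa$ sends the basis element $x_j$ that corresponds to $b$ to $t^{-1}x_j$. It fixes the other basis elements and $\alpha$. Hence
\[
s\kappa^{-1}=[\mu\sigma,\eps,g\eps'],\qquad\text{where }\sigma\colon x_j\mapsto tx_j .
\]

If $k=n$, then $\kappa$ fixes $K$ and sends $\alpha$ to $\alpha t$. So $s\kappa^{-1}$ induces $\mu$ on $K$ and sends $\alpha$ to $g\alpha't^{-1}$. Composing with an inner automorphism, we get
\[
s\kappa^{-1}=[\mu\sigma,\eps,t^{-1}g\eps'],\qquad\text{where }\sigma(h)=t^{-1}ht\ \text{ for }h\in K .
\]

In both cases $\mu\sigma\in\M$ by Lemma~\ref{lem:trees}(a). The point $t^{+\infty}$ lies in $C(\eps)=Z$ and is fixed by $\sigma$. It lies neither in $gZ$ nor in $t^{-1}gZ$. So $s\kappa^{-1}$ has an exit.
\end{proof}

We call a morphism between two of the graphs $\Gamma_e$ \emph{reducing} if it has the following two properties:
\begin{itemize}
\item it fixes $v_1,\dots,v_\ell$ and the names of the gates at these vertices;
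\item it sends each auxiliary vertex $v_k$ to some $v_i$ with $i<k$.
\end{itemize}
A reducing morphism stays reducing when it is composed on either side with a tame or a reducing one. Its periodic vertices are exactly $v_1,\dots,v_\ell$.

\begin{prop}\label{prop:reducing}
At every transverse state $s$ over an element of $\M$ there is a loop $(q,q')$ in which both $q$ and $q'$ are reducing.
\end{prop}

\begin{proof}
Take the arrows of Lemma~\ref{lem:push} for all auxiliary vertices of $\Delta$, and their mirror images for all auxiliary vertices of $\Delta'$. Each of these arrows starts at a state with an entrance and ends at a state with an exit. By Proposition~\ref{prop:connected} they can be joined by tame arrows to form a loop $(q,q')$ at $s$.

Every factor of $q$ is tame or is one of the maps $Q$. No factor increases the subscript of a vertex, and for each auxiliary vertex some factor decreases it. So $q$ is reducing, and the same holds for $q'$.
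\end{proof}

\section{Proof of the main results}\label{sec:proofs}

We need the following theorem of Coulbois and Lustig, which we state in our terminology.

\begin{thm}[{\cite[Theorem 1.1 and Remark 6.6]{CL1}; see \cite[Theorem 6.2]{CL2}}]\label{thm:CL}
Let $\Gamma$ be a graph with a gate structure, all of whose vertices have valence at least three. Let $f,g\colon\Gamma\to\Gamma$ be morphisms. Assume that $f$ has a positive transition matrix and a connected gate-Whitehead-graph at every vertex. Assume that $g$ is legalizing and fixes all vertices and gates.

Then $f\circ g$ is a train track representative of an iwip $\phi$, and it has no periodic indivisible Nielsen path. The list $L(\phi)$ consists of the numbers $\frac m2-1$, one for each $f$-periodic vertex with $m\geq3$ gates.
\end{thm}

\begin{cor}\label{cor:criterion}
Let $h_2\circ q\circ h_1$ be a self-map of some $\Gamma_e$. Assume that $h_1\colon\Gamma_e\to\Gamma_e$ is rich, that $q$ is reducing, and that $h_2$ is rich. Then this map represents an iwip with stable index list $L$, and the components of its ideal Whitehead graph are complete graphs.
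\end{cor}

\begin{proof}
Put $f=h_2q$ and $g=h_1$. The transition matrix of $f$ is positive, since that of $h_2$ is positive and $q$ contracts no edge. Since $q$ is surjective, every gate turn is crossed by the $f$-image of some edge. The periodic vertices of $f$ are $v_1,\dots,v_\ell$. Theorem~\ref{thm:CL} and Proposition~\ref{prop:graph} now give the first claim.

In the absence of periodic Nielsen paths, the ideal Whitehead graph has one component for each of $v_1,\dots,v_\ell$. The vertices of this component are the periodic directions, and its edges are the turns between them that are crossed by iterated images of edges \cite[Section 3]{HM-axes}. As $g$ is legalizing, $Dg(a)=Dg(e)$. So each gate at these vertices contains exactly one periodic direction, to which it is sent by $D(fg)$. All gate turns are crossed by $fg$-images of edges, so the components are complete graphs.
\end{proof}

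\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix a transverse state $s$ over $\mu_0$. Let $(h,h')$ and $(q,q')$ be the loops at $s$ given by Propositions~\ref{prop:rich} and~\ref{prop:reducing}. Then $(hqh,\,h'q'h')$ is a loop at $s$.

Let $\phi$ be the outer automorphism represented by $hqh$. By \eqref{eq:inverse}, the map $h'q'h'$ represents $\phi^{-1}$. Apply Corollary~\ref{cor:criterion} to the first map, and its mirror image to the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:group}]
Take $L'=L$, $\Delta'=\Delta$ and $\mu_0=\mathrm{id}$, and write $\FN=K*\langle\alpha\rangle$. For an oriented edge $\eps$ of $T$ over $e$, let $\Gamma(\eps)$ be the graph $\Gamma_e$, marked by the identity on $K$ and by $\alpha\mapsto\alpha_\eps$.

Choose $\eps_1,\dots,\eps_4$ such that the sets $C(\eps_i)$ are pairwise disjoint. For $i\neq j$ we have $C(\eps_j)\subsetneq C(\bar\eps_i)$. So Lemma~\ref{lem:nested} gives a slide
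\[
P_{ij}\colon\Gamma(\bar\eps_i)\to\Gamma(\eps_j)
\]
which respects the markings.

The states $s_1=[\mathrm{id},\eps_1,\bar\eps_1]$ and $s_2=[\mathrm{id},\bar\eps_2,\eps_2]$ are transverse, and they also respect the markings. Form an arrow from $s_1$ to $s_2$ by concatenating a rich loop at $s_1$, a reducing loop at $s_1$, a tame arrow from $s_1$ to $s_2$, and a rich loop at $s_2$. Its two morphisms
\[
f_1\colon\Gamma(\eps_1)\to\Gamma(\bar\eps_2),\qquad f_2\colon\Gamma(\eps_2)\to\Gamma(\bar\eps_1)
\]
induce mutually inverse outer automorphisms $\phi$ and $\phi^{-1}$. In the same way we obtain $f_3\colon\Gamma(\eps_3)\to\Gamma(\bar\eps_4)$ and $f_4\colon\Gamma(\eps_4)\to\Gamma(\bar\eps_3)$, which induce $\psi$ and $\psi^{-1}$. Each $f_i$ consists of a rich self-map, followed by a reducing map, followed by a rich map.

Using one of the slides $P_{ij}$, we can follow any of the four maps by any of the four, except by the one that induces the inverse automorphism. Hence every non-empty cyclically reduced word in $\phi^{\pm1},\psi^{\pm1}$ is represented by a self-map of some $\Gamma(\eps_i)$ to which Corollary~\ref{cor:criterion} applies. So it defines an iwip with the required properties, and in particular it is non-trivial. Every non-empty reduced word is conjugate to such a word, and the theorem follows.
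\end{proof}

\section{Discussion}\label{sec:discussion}

\subsection{Principal automorphisms and lone axes}
An iwip of index $N-\frac32$ is \emph{principal} if its ideal Whitehead graph consists of $2N-3$ triangles \cite{AKP}. Applied to the list with $2N-3$ entries $\frac12$, Theorem~\ref{thm:group} gives a free group of rank two whose non-trivial elements are all principal. On the other hand, by Theorem~\ref{thm:main} the inverse of a principal automorphism can have any list with sum at most $N-\frac32$, including $[\frac12]$.

Mosher and Pfaff \cite{MP} proved that the axis bundle of an iwip of index $N-\frac32$ is a single line if its ideal Whitehead graph has no cut vertex. So if both $L$ and $L'$ have sum $N-\frac32$, then our $\phi$ and $\phi^{-1}$ both have a lone axis.

\subsection{Trees and Cannon--Thurston maps}
By \cite{CH}, the attracting tree of an iwip $\phi$ has geometric index $2\ind(\phi)$ and $\mathcal Q$-index $2\ind(\phi^{-1})$. Theorem~\ref{thm:main} therefore shows that these two invariants take every pair of values in $\{1,\dots,2N-3\}$.

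Our automorphisms are not geometric, so their mapping tori $\FN\rtimes_\phi\mathbb Z$ are hyperbolic. Kapovich and Lustig \cite{KL} describe the fibres of the associated Cannon--Thurston map. The $\FN$-orbits of fibres with at least three points correspond to the entries of $L(\phi)$ and of $L(\phi^{-1})$, and they show that there are at most $4N-5$ such orbits. By Theorem~\ref{thm:main}, every number of orbits from $2$ to $4N-6$ occurs.

\subsection{The maximal index}
Our method always eliminates the Nielsen paths on both sides, so it cannot produce an iwip of index $N-1$. We do not know which pairs of lists occur when $\ind(\phi)=N-1>\ind(\phi^{-1})$. In particular, we do not decide whether the number of orbits above can be equal to $4N-5$.

\end{document}
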